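# Strictly Δ-modular integer programs beyond Δ = 4

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feasibility of strictly Δ-modular integer programs was known to be efficiently decidable for Δ ≤ 4, and optimization for Δ ≤ 2. For every fixed prime power Δ, we give randomized algorithms that decide feasibility in polynomial time and optimize in time pseudopolynomial in the objective. For every fixed Δ, we decide feasibility in randomized quasi-polynomial time. The starting point is the conflict tree that Dinitz and Kortsarz introduced for the matroid secretary problem.

## 1. Introduction

An integer matrix $A$ of full column rank is *strictly Δ-modular* if all its maximal minors lie in $\{0,\pm\Delta\}$. It is conjectured that $\min\{c^\top x: Ax\le b,\ x\text{ integral}\}$ is then solvable in polynomial time for fixed Δ [NNSZ, Conjecture 2]. This is a central case of the conjecture on integer programs with bounded subdeterminants.

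Let $B$ be a nonsingular maximal submatrix of $A$. The substitution $y=Bx$ reduces the program, in polynomial time and with objective $\Delta c^\top B^{-1}$, to the following problem [NNSZ, §2]:

$$\min\{c^\top y:\ Ty\le b,\ \gamma(y)=r,\ y\text{ integral}\}.\tag{P}$$

Here $T$ is totally unimodular (TU), $b$ and $c$ are integral, and $\gamma$ is a homomorphism to an abelian group $G$ of order Δ. Let $N$ be the number of rows plus columns of $T$. Let LP be the value of $\min\{c^\top y:Ty\le b\}$.

**Previous results.**

- For Δ = 2, Artmann, Weismantel and Zenklusen solve (P) in strongly polynomial time [AWZ].
- Feasibility is decidable in randomized polynomial time for Δ = 3, by Nägele, Santiago and Zenklusen [NSaZ], and for Δ = 4, by Nägele, Nöbel, Santiago and Zenklusen [NNSZ].
- Larger groups were handled when $T$ is a network matrix or its transpose, or when all but at most three group elements are acceptable targets [NSaZ, NNSZ, NSuZ].

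A 2026 account [KLL] still lists Δ ∈ {3,4} as the frontier. I know of no earlier efficient algorithm for general $T$ that decides feasibility for any Δ ≥ 5, or that optimizes for any Δ ≥ 3, even with $c$ in unary.

**Theorem 1.** Let Δ be a fixed prime power. There are randomized algorithms that

1. find a feasible solution of (P), if one exists, in polynomial time;
2. solve (P) in time polynomial in the input size and $\|c\|_\infty$;
3. for $c$ in binary and finite OPT, find a feasible $y$ with $c^\top y-\mathrm{LP}\le(1+\varepsilon)(\mathrm{OPT}-\mathrm{LP})$, in time polynomial in the input size and $1/\varepsilon$.

**Theorem 2.** For every fixed Δ, a randomized algorithm finds a feasible solution of (P), if one exists, in time $N^{O(\log N)}$ plus a polynomial in the input size.

This settles, for randomized algorithms, the feasibility version of the conjecture for all prime powers. It does not settle the full conjecture. Exact optimization with binary objectives, polynomial time for other Δ, and derandomization are not obtained here.

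**Method.** Dinitz and Kortsarz [DK] rearrange Seymour's decomposition [Sey] so that every 3-sum is taken along a triangle lying in a single basic matroid on each side. They root the resulting tree and treat each basic matroid on its own.

We do the same. Each subtree is summarized by a constant-size table, and each basic block is solved against all its children at once. The tables are nonlinear in the group, which obstructed the earlier approach. For $p$-groups the nonlinearity has bounded degree (§4). For general groups we remove it by bounding a VC dimension (§5).

**Conventions.** Constants may depend on Δ. To *guess* is to try all possibilities. Randomized subroutines are repeated so that all calls are correct with high probability, and the final solution is checked for feasibility. We often use the fact that any Δ elements of $G$ contain a nonempty subfamily with sum zero.

## 2. The conflict tree

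A space $V\subseteq\mathbb Q^E$ is *regular* if it is the row space of a TU matrix. Its coordinates, viewed as linear functionals on $V$, form a regular matroid $M(V)$. A *triangle* is a 3-element circuit. After sign changes, its three coordinates sum to zero.

We use the following standard facts [Sch, Tru].

- Coordinate projections of $V$ are regular, and their integer points lift to integer points of $V$.
- Every integer $x\in V$ is a *conformal* sum of $\{0,\pm1\}$-vectors of $V$, that is, a sum with no cancellation in any coordinate.
- $M(V)$ determines $V$ up to sign changes of coordinates, which can be found efficiently.
- The 1-, 2- and 3-sums of regular matroids can be carried out on TU representations.

We also use the theorem of [DK], as restated in [FGLS, §3]:

> For a regular matroid $M$, one can compute in polynomial time a tree of matroids whose sum is $M$. Each node is graphic, cographic, or obtained from $R_{10}$ by deleting elements and adding parallel ones. Only adjacent nodes share elements, and they share nothing, one non-loop element, or a triangle.

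Below we drop zero coordinates and identify coordinates that agree up to sign.

**Lemma 3.** Given a regular space $V$, one can compute in polynomial time a regular space $\hat V$ that projects onto $V$, and a tree of *bags* covering the coordinates of $\hat V$, with these properties.

**(a)** Each tree edge has an *interface* $S$, contained in both end bags, which is empty, a singleton or a triangle. If $X'$ and $X''$ are the unions of the bags on its two sides, then $\operatorname{span}X'\cap\operatorname{span}X''=\operatorname{span}S$.

**(b)** Up to signs, the projection of $\hat V$ to each bag is one of the following:

- a space with at most ten coordinates;
- a *potential block*: the space of potential differences on the arcs of a digraph;
- a *flow block*: the circulation space of a digraph in which every interface triangle consists of the arcs at a vertex of degree three.

*Proof.* Take TU representations of the nodes of the tree for $M(V)$, signed so that shared triangles sum to zero. Let $\hat V$ consist of the vectors whose restriction to each node lies in that node's row space. This is the sum of the representations with a parallel copy of each shared element retained, so $\hat V$ is regular. Its projection to $E$ has matroid $M(V)$, and so equals $V$ after sign changes. Everything now holds except the degree condition.

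Represent a cographic bag by a connected digraph $D$. An interface triangle $S$ is a minimal cut $\delta(U)$. Suppose both sides of this cut have at least two vertices. Split the bag into the arc sets $X_1$ and $X_2$ of $D/U$ and $D/\bar U$. Circulations of these two graphs glue exactly when they agree on $S$. Hence $\operatorname{span}X_1\cap\operatorname{span}X_2=\operatorname{span}S$.

Every triangle of the old bag lies in $X_1$ or in $X_2$. Indeed, suppose two of its elements lie in $X_1$ and the third lies in $X_2$. The third is then in $\operatorname{span}S$, and hence in $S$, because a regular matroid has no four-point line.

Attach each old neighbour to a part containing its interface. Property (a) persists, since the span of each attached branch meets the span of the rest only in the span of its interface. A split preserves $\sum(|V(D)|-2)$ and produces graphs with at least three vertices, so there are polynomially many splits. Finally, move loops to new vertices. ∎

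## 3. Reduction to a single block

### Bounding the variables

Solve the linear relaxation of (P), and stop if it is infeasible. If it is unbounded, then (P) is infeasible or unbounded, since we may add Δ times an integral improving ray. In that case only feasibility remains, and we set $c=0$.

Let $y_0$ be an integral LP optimum. The vectors $(y-y_0,\,T(y-y_0))$ are the integer points of a regular space, which we lift to $\hat V$. We must minimize a linear *cost* over the integer points of $\hat V$ in a possibly unbounded box containing $0$, subject to a linear *label* taking a given value in $G$. The cost is nonnegative on all points of $\hat V$ in the box.

As in [NSaZ], decompose an optimal solution conformally. Every subsum lies in the box. Deleting a subsum of label zero therefore preserves feasibility and does not increase the cost. So some optimal solution has fewer than Δ terms, and we may restrict all coordinates to $[-\Delta,\Delta]$.

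From now on we allow any integral box within these limits and any integral linear cost. It suffices to compute optimal values, since solutions can be recovered by fixing coordinates one at a time.

### Tables

Let $\Lambda=\{q\in\mathbb Z^3:q_1+q_2+q_3=0\}$. The values on an interface form a point of Λ, where we write a single value $x$ as $(x,-x,0)$ and the empty interface as $0$.

A *root* is a vector $e_a-e_b$ with $a\ne b$. A *polygon* is a nonempty intersection of Λ with a bounded box. Let $[q,q']$ be the set of points of Λ lying coordinatewise between $q$ and $q'$. We can always write

$$q'-q=s\alpha+t\beta,\qquad(\alpha,\beta)=\pm(e_a-e_b,\ e_a-e_c),\qquad s,t\ge0,\tag{1}$$

with $\{a,b,c\}=\{1,2,3\}$. Then $[q,q']=\{q+k\alpha+l\beta:0\le k\le s,\ 0\le l\le t\}$.

A *table* is a function $\tau:\Lambda\times G\to\mathbb Z\cup\{\infty\}$, finite only when $\|q\|_\infty\le\Delta$, with the following exchange property.

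> **(E)** For $z\in[q,q']$, $z'=q+q'-z$ and $g,g'\in G$, there are $f,f'\in G$ with $f+f'=g+g'$ and $\tau(z,f)+\tau(z',f')\le\tau(q,g)+\tau(q',g')$.

Restricting a table to a polygon or to a single entry gives a table. The function $h(q)=\min_g\tau(q,g)$ satisfies

$$h(z)+h(z')\le h(q)+h(q').\tag{2}$$

So $h$ is M-convex. Its domain is the set of integer points of a base polyhedron [Mur, Ch. 4 and 6], which in three coordinates is a polygon.

Root the tree, and charge the cost and label of each coordinate to one bag containing it. For a node ν, consider the integer points in the box of the projection of $\hat V$ to the subtree at ν. Let $\tau_\nu(q,g)$ be the least cost of such a point with value $q$ on the parent interface and label $g$. Only costs and labels charged to the subtree are counted.

**Lemma 4.** $\tau_\nu$ is a table.

*Proof.* Let $x$ and $x'$ attain the two entries on the right of (E), and decompose $x'-x$ conformally. On the interface, exactly $s$ terms equal α, exactly $t$ equal β, and the others vanish. Choose a subsum $w$ with interface value $z-q$. Then $x+w$ and $x'-w$ lie in the box and prove (E). ∎

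By Lemma 3(a), each entry of $\tau_\nu$ is the value of an instance of the following problem.

> **Block problem.** Given a block, tables $\tau_1,\dots,\tau_n$ on interfaces or single coordinates with values $q_i(x)$, and $r\in G$, minimize $\sum_i\tau_i(q_i(x),g_i)$ over integer points $x$ of the block and labels with $\sum_i g_i=r$.

There is one table for each child. There is also one for each coordinate, recording its bounds and whatever cost and label are charged here. The parent interface is fixed through these bounds. Two tables on the same triangle are merged into $\min_f\big(\tau(q,f)+\tau'(q,g-f)\big)$, which again satisfies (E). We assume no table is identically ∞. Blocks with at most ten coordinates are solved by enumeration.

**Proposition A.** If $G$ is a $p$-group, the block problem is solvable in randomized time polynomial in $n$ and the largest absolute value of a finite table entry.

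**Proposition B.** If $|G|\le\Delta$, feasibility of the block problem is decidable in randomized time $n^{O(\log n)}$.

*Proof of Theorems 1 and 2 from the propositions.* Compute the tables from the leaves up. There are polynomially many entries, and the finite ones are $O(N\|c\|_\infty)$. This gives Theorem 2 and parts 1 and 2 of Theorem 1.

For part 3, let $\lambda\ge0$ be an optimal LP dual solution and let $\sigma=b-Ty$. Then $c^\top y-\mathrm{LP}=\sum_j\lambda_j\sigma_j$. In our box, $0\le\sigma_j\le\Delta$ whenever $\lambda_j>0$.

Guess the largest value $\mu$ of $\lambda_j$ for which $\sigma_j>0$ in an optimal solution, with $\mu=0$ if there is none. Fix $\sigma_j=0$ whenever $\lambda_j>\mu$. If $\mu=0$, any remaining feasible solution is optimal. Otherwise round the remaining $\lambda_j$ down to multiples of $\varepsilon\mu/(N\Delta)$, rescale, and optimize exactly. The loss is at most $\varepsilon\mu\le\varepsilon(\mathrm{OPT}-\mathrm{LP})$. ∎

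### Three tools

**One label per point.** Let $h_i(q)=\min_g\tau_i(q,g)$, and let $\ell_i(q)$ be a minimizing label. Some optimal solution has $g_i\ne\ell_i(q_i)$ for fewer than Δ indices. Otherwise a nonempty set of these deviations sums to zero and can be undone without increasing the cost.

Guess the deviating tables and restrict each to the entry used. This gives polynomially many instances of

$$\min\Big\{\sum_ih_i(q_i(x)):\ \sum_i\ell_i(q_i(x))=r\Big\}.\tag{3}$$

The $h_i$ satisfy (2), while the $\ell_i$ are arbitrary functions.

**Potentials.** In a potential block, fix the potential of one vertex in each component to be $0$. Each $q_i$ has the form $(\varphi_a-\varphi_b,\varphi_b-\varphi_c,\varphi_c-\varphi_a)$, possibly with repeated vertices. The domains of the $h_i$ impose difference constraints. So the feasible integer potentials form a lattice $\mathcal L$ under coordinatewise minimum and maximum, and their entries are $O(n)$.

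**Flows and matchings.** In a flow block, subdivide arcs and add arcs of capacity zero so that table $i$ sits at its own vertex $v_i$ of degree three. Then $q_i$ is the vector of inflows at $v_i$, after negating $q_i$ if necessary. We also make the three neighbours of $v_i$ private vertices of degree two, called *terminals*. The other arc at each terminal is an *outer arc*. The outer arcs carry $q_i$, and bounds on them confine $q_i$ to any given polygon.

We use the standard encoding of flows by matchings. Shift lower bounds to zero and split arcs into unit arcs. Let $b_v$ be the resulting required net inflow at $v$. The *matching matrix* has one row for each unit arc and $b_v+\operatorname{outdeg}(v)$ columns for each vertex $v$. Each row has independent indeterminates in the columns of its head and tail, and zeros elsewhere.

Call an arc *used* if its row is matched to a column of its head. This maps perfect matchings onto feasible integer flows.

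## 4. Prime powers: proof of Proposition A

We solve (3). The first lemma is the classical group-ring argument [Ols].

**Lemma 5.** If $G$ is a $p$-group of order Δ, the $\mathbb F_p$-valued indicator of $\sum_i g_i=r$ is an explicit sum of functions, each depending on fewer than Δ of the $g_i$.

*Proof.* In $\mathbb F_p[G]$, the ideal $I$ generated by the elements $[g]-1$ is nilpotent, because $([g]-1)^\Delta=0$. It has dimension $\Delta-1$, so $I^\Delta=0$. Hence

$$\prod_i[g_i]=\sum_{|J|<\Delta}\ \prod_{i\in J}([g_i]-1).$$

Take the coefficient of $[r]$. ∎

### Potential blocks

We adapt the enumeration method of [NSuZ]; see also [BGG] for its connection with polynomials.

The function $f(\varphi)=\sum_ih_i(q_i(\varphi))$ is submodular on $\mathcal L$. To see this, write $\varphi\vee\psi=\varphi+(\psi-\varphi)^+$. The map $x\mapsto x^+$ is monotone and 1-Lipschitz, so $q_i(\varphi\vee\psi)\in[q_i(\varphi),q_i(\psi)]$, and (2) applies.

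Add a tiny lexicographic linear term to make $f$ injective. Let $\varphi^*$ minimize $f$ among the potentials of label $r$. For a set $J$ of tables, let $W(J)$ be the set of their vertices.

**Lemma 6.** For some $J$ with $|J|<2\Delta$, the potential $\varphi^*$ minimizes $f$ among all $\varphi\in\mathcal L$ that agree with it on $W(J)$.

*Proof.* For $|J|<\Delta$, let $\varphi^J$ minimize $f$ among the $\varphi\le\varphi^*$ that agree with $\varphi^*$ on $W(J)$. For every $\psi\le\varphi^*$ in $\mathcal L$,

$$f(\psi\wedge\varphi^J)\le f(\psi)+f(\varphi^J)-f(\psi\vee\varphi^J)\le f(\psi).$$

Suppose every $\varphi^J$ differs from $\varphi^*$. For a family $\mathcal A$ of such sets $J$, put $\varphi_{\mathcal A}=\varphi^*\wedge\bigwedge_{J\in\mathcal A}\varphi^J$. If $\mathcal A\ne\emptyset$, then $f(\varphi_{\mathcal A})<f(\varphi^*)$, so $\varphi_{\mathcal A}$ does not have label $r$. The indicator $F$ of label $r$ therefore satisfies

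$$\sum_{\mathcal A}(-1)^{|\mathcal A|}F(\varphi_{\mathcal A})=1.$$

But this alternating sum vanishes for any function that depends only on one set $W(J)$, since adding $J$ to $\mathcal A$ does not change $\varphi_{\mathcal A}$ there. This contradicts Lemma 5.

So $\varphi^{J_1}=\varphi^*$ for some $J_1$. Symmetrically, there is a set $J_2$ for the potentials above $\varphi^*$. If φ agrees with $\varphi^*$ on $W(J_1\cup J_2)$, then

$$f(\varphi)\ge f(\varphi\wedge\varphi^*)+f(\varphi\vee\varphi^*)-f(\varphi^*)\ge f(\varphi^*).\qquad∎$$

Guess $J$ and the values on $W(J)$, minimize $f$, and keep the best result of label $r$. Encoding φ by the set $\{(v,k):k\le\varphi_v\}$, with $|k|=O(n)$, makes each step a submodular minimization over a ring family. This takes polynomial time [GLS].

### Flow blocks

We first simulate the costs $h_i$ by networks. The next lemma is a form of the realization of hives by planar networks [APS]. We include a proof.

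**Lemma 7.** Let $h$ be integer-valued and satisfy (2) on a polygon $Q\subseteq[-\Delta,\Delta]^3$. One can construct a constant-size network with three terminals and integer costs $O(1+\max|h|)$ in which, for each $q\in Q$, the cheapest integer flow with inflows $q$ costs $h(q)$ plus a fixed constant.

*Proof.* Extend $h$ to Λ by $\min_{z\in Q}\big(h(z)+M\|q-z\|_1\big)$, where $M=\max h-\min h$. An infimal convolution of M-convex functions is M-convex [Mur, Theorem 6.13]. In particular, (2) continues to hold when $s+t=2$ in (1), which is all we need.

Put $k=3\Delta$. Every $q\in Q$ has the form

$$q=(-2\Delta,\Delta,\Delta)+(i,\ j-i,\ -j),\qquad 0\le j\le i\le k.$$

The first summand is realized by fixed flows. Then $i$ units enter at terminal $a$, of which $i-j$ leave at $b$ and $j$ leave at $c$.

Let $\Phi(i,j)=-h(q)+M'(i+j)+\text{const}$, with $\Phi(0,0)=0$. The linear term can be compensated by costs at the terminals, so it suffices to realize Φ as a maximum profit. Define weights on *cells* $(u,v)$, for $1\le u\le k$ and $0\le v\le u$, by

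$$\Phi(i,j)=\sum_{u\le i}\ \sum_{v\le\min(j,u)}w_{uv}.$$

These weights have three properties.

- **(W1)** All $w_{uv}\ge0$. For $0<v<u$, apply (2) to the parameter pairs $(u,v-1)$ and $(u-1,v)$. For $v\in\{0,u\}$, take $M'$ large enough.
- **(W2)** $\sum_{v<j}w_{uv}\ge\sum_{v\le j}w_{u+1,v}$ for $1\le j\le u+1\le k$. Apply (2) to $(u-1,j-1)$ and $(u+1,j)$ if $j\le u$. If $j=u+1$, apply it to $(u-1,u-1)$ and $(u+1,u+1)$.
- **(W3)** $\sum_{u=v}^{i-1}w_{uv}\ge\sum_{u=v+1}^{i}w_{u,v+1}$ for $1\le v<i\le k$. Apply (2) to $(i-1,v-1)$ and $(i,v+1)$.

Make each cell a vertex of capacity one and profit $w_{uv}$. The arcs are:

- $a\to(u,0)\to b$ and $(u,u)\to c$;
- $(u,v)\to(u,v+1)$ for $v<u$;
- $(u,v)\to(u-1,v)$ for $0<v<u$.

Integer flows are families of disjoint paths.

To attain $\Phi(i,j)$, send rows $1,\dots,i-j$ directly to $b$. For $v=1,\dots,j$, send a path along row $i-j+v$ to column $v$, and then along that column to $(v,v)$. These paths cover exactly the cells with $u\le i$ and $v\le j$.

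For the upper bound, apply the following two moves to any flow.

*Move 1.* Suppose $(u,0)$ is unused and a path starts at $(u+1,0)$. If it goes directly to $b$, move it to row $u$. Otherwise let it occupy columns $0,\dots,j'$ of row $u+1$, and replace these cells by columns $0,\dots,j'-1$ of row $u$. The new cells are free, since they can be entered only through $(u,0)$ or from this path. By (W1) and (W2), the profit does not decrease.

*Move 2.* Suppose $(v,v)$ is unused and a path ends at $(v+1,v+1)$, having entered column $v+1$ in row $i'$. Replace its cells in that column by rows $v,\dots,i'-1$ of column $v$. The new cells are free, since they can be left only through $(v,v)$ or through this path. By (W3), the profit does not decrease.

Each move lowers the sum of the start rows and exit columns. When no move applies, the start rows are $1,\dots,i$ and the exits to $c$ are in columns $1,\dots,j$. All used cells then have $u\le i$ and $v\le j$. By (W1), the profit is at most $\Phi(i,j)$. ∎

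Replace each $v_i$ by this network, keeping the bounds on the outer arcs. In the matching matrix, multiply the head entries of each arc by $\theta^{\text{cost}}$. Over $\mathbb F_p$, define

$$P=\sum_{\mathcal M}\operatorname{sgn}(\mathcal M)\,Y^{\mathcal M}\,\theta^{\operatorname{cost}(\mathcal M)}\ \mathbf 1\Big[\sum_i\ell_i(q_i(\mathcal M))=r\Big].$$

Here $\mathcal M$ ranges over perfect matchings, and $Y^{\mathcal M}$ is the product of the indeterminates of $\mathcal M$. These monomials are distinct. So $P=0$ exactly when (3) is infeasible. Otherwise the least exponent of θ is the value of (3), up to a known constant.

By Lemma 5, $P$ is an explicit linear combination of polynomially many subsums of the determinant, each prescribing fewer than Δ of the $q_i$. To extract such a subsum, mark the relevant outer arcs with constantly many new variables and interpolate in these and θ.

We can thus compute $P$ after substituting for $Y$ random elements of a large extension field of $\mathbb F_p$. By the Schwartz–Zippel lemma, the lowest coefficient survives with high probability. This proves Proposition A. ∎

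## 5. Arbitrary groups: proof of Proposition B

### Potential blocks

Use the form (3). Let $\varphi^*$ be a minimal element of $\mathcal L$ with label $r$.

If ψ is a lower cover of $\varphi^*$, then $\psi\vee(\varphi^*-\mathbf 1)$ lies in $\mathcal L$ and differs from $\varphi^*$, so it equals ψ. The lower covers therefore have the form $\varphi^*-\mathbf 1_{U_j}$, for $j=1,\dots,k$. The $U_j$ are disjoint, because two distinct covers have join $\varphi^*$.

For $A\subseteq[k]$, the meet $\varphi^*-\sum_{j\in A}\mathbf 1_{U_j}$ lies in $\mathcal L$. Each table meets at most three of the $U_j$. So the label of this meet has the form

$$r+\sum_{B\subseteq A,\ 1\le|B|\le3}c_B,\qquad c_B\in G.$$

If $k$ exceeds a suitable constant, Ramsey's theorem gives a set $A$ of size $6\Delta$ on which $c_B$ depends only on $|B|$, where here we take $\Delta=|G|$. Since Δ divides $\binom{6\Delta}{j}$ for $j=1,2,3$, this meet has label $r$. That contradicts minimality.

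So $k$ is bounded. Moreover, $\varphi^*$ is the least element of $\mathcal L$ that agrees with $\varphi^*$ on one vertex from each $U_j$, since anything smaller lies below a cover. Guessing these vertices and their values finds $\varphi^*$ in polynomial time.

The rest of this section treats flow blocks.

### Rigid points

For a table τ with domain polygon $Q$, put $\pi(q)=\{g:\tau(q,g)<\infty\}$. Fix a subgroup $L$. A point $q\in Q$ is *$L$-rigid* if $\pi(q)$ lies in one coset of $L$, and *$L$-loose* otherwise.

Property (E) gives $\pi(q)+\pi(q')\subseteq\pi(z)+\pi(z')$. Hence:

> **(R)** If $q,q'\in Q$ and $z\in[q,q']$, and both $z$ and $q+q'-z$ are rigid, then $q$ and $q'$ are rigid.

**Lemma 8.** If every point of a polygon is $L$-rigid, then $\pi\bmod L$ is the restriction of an affine map $\Lambda\to G/L$.

*Proof.* Let $\ell=\pi\bmod L$ and $\alpha=e_a-e_b$. Suppose $q,\ q+\alpha,\ q',\ q'+\alpha$ lie in the polygon, and put $d=q'-q$. We claim that $\ell(q+\alpha)-\ell(q)=\ell(q'+\alpha)-\ell(q')$.

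If $d_a\ge0\ge d_b$, then $q+\alpha\in[q,q'+\alpha]$, and (E) proves the claim. The case $d_a\le0\le d_b$ is symmetric. Otherwise we may assume $d_a,d_b>0$. Let $q''=q+d_a(e_a-e_c)$. Both $q''$ and $q''+\alpha$ lie in the polygon, and the earlier cases apply to $(q,q'')$ and $(q'',q')$.

So the increment of ℓ along a root depends only on the root. Polygons are connected by root steps, which settles the collinear case. Otherwise some point $q$ has nonparallel steps α and β. Either $\alpha-\beta$ is a root, or $\alpha+\beta$ is a root and $q+\alpha+\beta\in[q+\alpha,q+\beta]$. In both cases the polygon contains a unit triangle. The increments around it sum to zero, so they define a homomorphism on Λ. ∎

An *$L$-conflict* is a pair $q,q'$ of $L$-rigid points of one table such that $[q,q']$ contains an $L$-loose point.

**Lemma 9.** Let $C$ be a nonempty set of rigid points containing no conflict. Then every point of the smallest polygon containing $C$ is rigid.

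*Proof.* Translate the point in question to $0$. The lines $q_a=0$ cut the plane into six closed sectors. If $C$ meets two opposite sectors, then $0$ lies in an interval between points of $C$, and so is rigid.

Otherwise, note that $C$ meets each half-plane $q_a\ge0$ and $q_a\le0$, and hence every three consecutive sectors. So it meets three alternating sectors. Up to negation, it contains points $x,x',x''$ with weak sign patterns $(+,-,-)$, $(-,+,-)$ and $(-,-,+)$.

Write $x=(u+w,-u,-w)$. The points $(w,0,-w)\in[x,x']$ and $(u,-u,0)\in[x,x'']$ are rigid. They lie in $[0,x]$ and sum to $x$. By (R), $0$ is rigid. ∎

**Lemma 10.** Write a conflict as in (1), and denote $q+k\alpha+l\beta$ by $(k,l)$. After possibly exchanging $(\alpha,s)$ with $(\beta,t)$, one of the following holds:

1. $s,t\ge1$, and both $(0,1)$ and $(s-1,t)$ are loose;
2. $t\ge2$, and all points $(k,1)$ and $(k,t-1)$ with $0\le k\le s$ are loose.

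*Proof.* By (R) and induction, two consecutive rigid points make their whole row or column rigid. If $st=0$, this gives case 2. So let $s,t\ge1$.

If $(1,0)$ and $(0,1)$ were both rigid, then all $(k,0)$ and $(0,l)$ would be rigid, and by (R) so would all $(k,l)$. So one of them is loose, say $(0,1)$. Likewise one of $(s-1,t)$ and $(s,t-1)$ is loose.

Suppose case 1 fails in both namings. Then $(s-1,t)$ is rigid, so $(s,t-1)$ is loose, and so $(1,0)$ is rigid. The rows $l=0$ and $l=t$ are therefore rigid, and $t\ge2$.

For $k<s$, the points $(k,1)$ and $(1,0)$ are complementary in the interval from $(0,1)$ to $(k+1,0)$. Since $(0,1)$ is loose, (R) shows that $(k,1)$ is loose. The point $(s,1)$ is loose too, since otherwise the column $k=s$ would be rigid. The row $l=t-1$ is symmetric. ∎

### States and shattering

A *state* consists of a subgroup $H$ and, for each table $i$, a polygon $Q_i$ of $H$-rigid points. Let $\mathcal S$ be the set of vectors $(q_i)\in\prod_iQ_i$ that are realized by a flow and satisfy $\sum_i\pi_i(q_i)\subseteq r+H$. For a partial assignment ρ of points to tables, let $\mathcal S_\rho$ consist of the members of $\mathcal S$ that agree with ρ.

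By Lemma 8, the label condition is a linear equation over $G/H$ in the flows on the outer arcs. So we can test $\mathcal S_\rho\ne\emptyset$ in randomized polynomial time. Mark arcs in the matching matrix with one variable for each element of $G/H$, substitute random values for the other indeterminates, and interpolate.

We say that $\mathcal S_\rho$ *shatters* a set of conflicts at distinct tables if every choice of one endpoint from each conflict occurs in some member of $\mathcal S_\rho$. The next lemma is the main step.

**Lemma 11.** Let $n_0=(4\Delta)^\Delta$. If $\mathcal S_\rho$ shatters $n_0$ $L$-conflicts, then some member of $\mathcal S_\rho$ is $L$-loose at the table of one of these conflicts.

*Proof.* **Step 1: a square submatrix for each conflict.** Replace the vertex of each conflict by fixed flows realizing $q$, together with unit arcs realizing the rest of $[q,q']$. For the positive sign in (1), use a new vertex $o$ and the following arcs.

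- In case 1 of Lemma 10: $s+t$ arcs $a\to o$, $s$ arcs $o\to b$, and $t$ arcs $o\to c$.
- In case 2: $s$ arcs $a\to b$, $t$ arcs $a\to o$, and $t$ arcs $o\to c$.

For the negative sign, reverse these arcs.

For conflict $j$, let $I_j$ be the rows of the arcs between $o$ and $\{b,c\}$, and let $K_j$ be the columns of $o$. They form a square of size $d_j$, where $2\le d_j\le2\Delta$. Different squares have disjoint rows and disjoint columns.

A perfect matching realizing one endpoint of the conflict uses no entry of the square. One realizing the other endpoint uses $d_j$ entries. By Lemma 10, there are sets with $R_j^0\cup R_j^1=I_j$ such that a matching gives a loose point whenever it uses

- exactly one entry of the square, in a row of $R_j^0$; or
- exactly $d_j-1$ entries of the square, omitting a row of $R_j^1$.

In case 1 these two sets are the arcs at $b$ and the arcs at $c$, in an order depending on the sign. In case 2 both equal $I_j$.

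**Step 2: a sum of determinants that cannot vanish.** Suppose the lemma fails. Let $\bar r\in G/H$ be the target of the linear label equation. For each character χ of $G/H$, obtain $A_\chi$ from the matching matrix by multiplying the head entries of each arc by χ of its label, and setting all the squares to zero.

For $I'_j\subseteq I_j$ and $K'_j\subseteq K_j$ of equal sizes, put

$$\mu(I',K')=\sum_\chi\chi(-\bar r)\det\big(A_\chi\text{ with all rows }I'_j\text{ and columns }K'_j\text{ deleted}\big).$$

Entries of the squares carry no labels. By orthogonality of characters, $\mu(I',K')$ is a nonzero polynomial exactly when some perfect matching of label $\bar r$ matches precisely $I'_j$ to $K'_j$ inside each square. Fix complex values of the indeterminates that keep all these nonzero polynomials nonzero.

A *test* for square $j$ is a pair $(P_j,Z_j)$ of $d_j\times d_j$ matrices of one of two kinds:

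- kind 0: $P_j$ is the identity, and $Z_j$ has rank at most one and is supported on the rows $R_j^0$;
- kind 1: $Z_j$ is the identity, and $P_j$ has rank at most one and is supported on the columns $R_j^1$.

Given tests for all squares, obtain $\tilde A_\chi$ by multiplying the rows $I_j$ of $A_\chi$ on the left by $P_j$ and then placing $Z_j$ in square $j$. By multilinearity,

$$\sum_\chi\chi(-\bar r)\det\tilde A_\chi=\sum_{I',K'}\pm\,\mu(I',K')\prod_j\det\big[(P_j)_{*,\,I_j\setminus I'_j}\ \big|\ (Z_j)_{*,\,K'_j}\big].\tag{4}$$

For kind 0, the $j$th factor vanishes unless $I'_j$ is empty or is a single row of $R_j^0$. For kind 1, it vanishes unless $I_j\setminus I'_j$ is empty or is a single row of $R_j^1$. Terms involving a single-row alternative have $\mu=0$, because they describe loose points.

Only one term remains, with $I'_j=\emptyset$ for kind 0 and $I'_j=I_j$ for kind 1. By shattering, it is nonzero. So (4) is nonzero for **every** choice of tests.

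**Step 3: tests that make every determinant vanish.** For any $\xi\in\mathbb C^{I_j}$ and $\eta\in\mathbb C^{K_j}$, some test satisfies $P_j\xi+Z_j\eta=0$. If $\eta=0$, or if ξ has a nonzero coordinate in $R_j^1$, a test of kind 1 does so. Otherwise $\eta\ne0$ and ξ is supported on $R_j^0$, and a test of kind 0 does so.

Process the characters one at a time. Let $U$ be the set of squares that have no test yet, and choose $U'\subseteq U$ with $|U'|=|U|/(4\Delta)$. For the current χ, seek a vector $v\ne0$ such that

- all rows of $\tilde A_\chi$ outside $\bigcup_{j\in U}I_j$ annihilate $v$ (these rows are already determined);
- $(A_\chi v)_{I_j}=0$ and $v_{K_j}=0$ for every $j\in U'$.

Compared with a square system, we have dropped at least $2|U|$ equations and added at most $4\Delta|U'|=|U|$. So $v$ exists.

For each $j\in U\setminus U'$, choose a test for $\xi=(A_\chi v)_{I_j}$ and $\eta=v_{K_j}$. Then $\tilde A_\chi v=0$, whatever tests are later chosen on $U'$. Continue with $U'$ and the next character.

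There are at most Δ characters, so $n_0$ squares suffice. Choose any remaining tests arbitrarily. Now every $\det\tilde A_\chi$ is zero, contradicting Step 2. ∎

Let $H\ne0$, and let $L_1,\dots,L_m$ be its maximal proper subgroups. A conflict of *type $k$* is an $L_k$-conflict inside some $Q_i$, tagged with $k$.

**Lemma 12.** There is a constant $D$ such that, if $\mathcal S$ shatters a set with $D$ conflicts of each type, then the block problem is feasible.

*Proof.* We first prove the following step. For every $D'$ there is a $D''$ such that, if $\mathcal S_\rho$ shatters a set with $D''$ conflicts of each type, then for any $k$ we can add to ρ an $L_k$-loose point at a new table and still shatter a set with $D'$ conflicts of each type.

From the shattered set, take $n_0$ conflicts of type $k$, and a disjoint set $J$ with $w$ conflicts of each type. Fix any of the $2^{mw}$ endpoint patterns on $J$, and apply Lemma 11 to the $n_0$ conflicts. This yields a table $i$ and a loose point $z$. There are at most $\kappa=n_0(2\Delta+1)^2$ possible pairs $(i,z)$, so one pair serves at least $2^{mw}/\kappa$ patterns.

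A family of binary patterns shatters at least as many sets as it has members [Paj]. The fraction of subsets of $J$ with fewer than $D'$ conflicts of some type is at most $m(w+1)^{D'}2^{-w}$. For large $w$ this is less than $1/\kappa$, which proves the step.

Apply the step $m\Delta^2$ times. We obtain ρ with $\mathcal S_\rho\ne\emptyset$ that contains $\Delta^2$ $L_k$-loose points for each $k$, all at distinct tables.

For each $k$, some $g_k\in H\setminus L_k$ is a difference of two labels at Δ of these points. The sum of those Δ label sets contains a coset of $\langle g_k\rangle$. The $g_k$ generate $H$, since no maximal subgroup contains them all. Every member of $\mathcal S_\rho$ therefore has $\sum_i\pi_i(q_i)=r+H$, which contains $r$. ∎

The next proof adapts the disambiguation argument for partial concept classes in [AHHM].

**Lemma 13.** Suppose $\mathcal S$ shatters no set with $D$ conflicts of each type. In randomized time $n^{O(\log n)}$ one can list states whose subgroups are proper subgroups of $H$, with the following property. Every $q^*\in\mathcal S$ for which all $\pi_i(q_i^*)$ are singletons lies in the product of the polygons of some listed state.

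*Proof.* For $0\le k\le m$, let $\mathcal J_k(\rho)$ be the family of sets shattered by $\mathcal S_\rho$ that have no conflict of type below $k$ and exactly $D$ conflicts of each type above $k$. These families shrink as ρ grows. By assumption, $\mathcal J_0(\rho)$ is empty. If $\mathcal S_\rho\ne\emptyset$, then $\mathcal J_m(\rho)$ contains the empty set.

For $\mathcal S_\rho\ne\emptyset$, let $k=k(\rho)\ge1$ be least with $\mathcal J_k(\rho)$ nonempty. Its members have fewer than $D$ conflicts of type $k$, since otherwise $\mathcal J_{k-1}(\rho)$ would be nonempty. So $\mathcal J_k(\rho)$ has polynomial size. Both it and $k$ can be computed with polynomially many nonemptiness tests.

Call $z\in Q_i$ *heavy* if $|\mathcal J_k(\rho+(i,z))|>\frac12|\mathcal J_k(\rho)|$. For a conflict $q,q'$ of type $k$ at table $i$,

$$|\mathcal J_k(\rho+(i,q))|+|\mathcal J_k(\rho+(i,q'))|\le|\mathcal J_k(\rho)|.$$

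Indeed, both families on the left lie in $\mathcal J_k(\rho)$ and avoid table $i$. Each set in both families gives a further member of $\mathcal J_k(\rho)$ when this conflict is added. So $q$ and $q'$ are not both heavy.

Let $Q_i(\rho)$ be the smallest polygon containing the heavy $L_k$-rigid points of $Q_i$. By Lemma 9, all its points are $L_k$-rigid. Thus $(L_k,(Q_i(\rho)))$ is a state, provided every table has such a point.

Given $q^*$, start with $\rho=\emptyset$. While some $q_i^*$ is not heavy, add $(i,q_i^*)$ to ρ. Each addition at least halves $|\mathcal J_k(\rho)|$, and $k(\rho)$ increases when this family becomes empty. Since $q^*\in\mathcal S_\rho$ throughout, the process stops after $O(\log n)$ additions. At that point $q^*\in\prod_iQ_i(\rho)$.

It therefore suffices to list the states of all assignments ρ of size $O(\log n)$. ∎

### The algorithm for flow blocks

We use induction on $|G|$. Suppose a solution exists, with interface values $q^*$. The algorithm tries both of the following cases.

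**Case 1: at least $\Delta^2$ of the sets $\pi_i(q_i^*)$ are not singletons.** Then for some $g\ne0$, there are Δ of them that contain a pair $\{a_i,a_i+g\}$. Guess $g$ and these tables, points and pairs. Restrict each of these tables to the entry $(q_i^*,a_i)$, and solve the instance over $G/\langle g\rangle$. Property (E) passes to the quotient.

Any solution over the quotient lifts to one over $G$, by switching a suitable number of labels from $a_i$ to $a_i+g$.

**Case 2: fewer than $\Delta^2$ of them are not singletons.** Guess those tables and restrict each to the entry used. Now every $\pi_i(q_i^*)$ is a singleton. Start from the state with $H=G$ and the full domains, and process each state as follows.

- If $H=0$, accept if $\mathcal S\ne\emptyset$.
- If $H\ne0$ and the hypothesis of Lemma 12 holds, accept. Checking it takes polynomially many tests.
- If $H\ne0$ and that hypothesis fails, process all states listed by Lemma 13.

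Every acceptance certifies feasibility. Conversely, by Lemma 13 some branch retains $q^*$ until it accepts. The recursion has depth at most $\log_2\Delta$, so the running time is $n^{O(\log n)}$. This proves Proposition B, and with it Theorem 2. ∎

**Remark.** The only randomized step in Theorem 2 is the test $\mathcal S_\rho\ne\emptyset$, which reduces to exact matching in bipartite graphs [NSaZ, NNSZ]. A deterministic polynomial algorithm for that problem, as announced in [Du], would make Theorem 2 deterministic. Nothing above relies on it.
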